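\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rex}{\mathcal{R}_{\mathrm{Exact}}}
\newcommand{\upi}{\underline{\pi}}

\begin{document}
\title{Exact Channel Synthesis on Infinite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tradeoff between shared randomness and communication in exact channel synthesis when the alphabets are infinite. For finite alphabets, this tradeoff is given by a single-letter region, which Yu and Tan showed to be achievable and Yu recently showed to be optimal. We determine the admissible region whenever one alphabet is countable, or the source has a locally H\"older or a log-concave density. For all these sources, it equals the single-letter region if the common entropy is finite, and is empty otherwise. For arbitrary sources, we show that the single-letter region consists exactly of the rate pairs at which every finite quantization can be synthesized. It is not always achievable for the source itself. We construct a source of finite common entropy whose quantizations can all be synthesized at an arbitrarily small rate, while the source requires an arbitrarily large rate.
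\end{abstract}

\section{Introduction}

At what rate must two terminals communicate in order to reproduce a continuous channel exactly? In exact channel synthesis, a sender observes a memoryless source $X^n$, shares randomness of rate $R_0$ with a receiver, and sends a variable-length message of rate $R$. The receiver must output $Y^n$ so that $(X^n,Y^n)$ has a prescribed product law $\pi^n$. For finite alphabets and unlimited shared randomness, Bennett et al.\ \cite{BSST} showed that the least rate is $I(X;Y)$. Cuff \cite{Cuff} and Bennett et al.\ \cite{BDHSW} found the whole tradeoff when a vanishing error in total variation is allowed. Kumar, Li, and El Gamal \cite{KLE} introduced the exact problem without shared randomness, under the name of exact common information. Yu and Tan \cite{YTci,YT} obtained a multi-letter characterization and single-letter bounds for finite alphabets, and showed that the bounds meet for the doubly symmetric binary source (DSBS). In 2026, Yu proved that their inner bound is optimal for scalar Gaussian sources \cite{YuG} and then for all finite alphabets \cite{YuD}.

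Less is known for other infinite alphabets. Yu observed that his converse extends to Polish spaces, but that achievability is available only under additional assumptions \cite{YuD}. For countable alphabets, the inner bound in \cite[Corollary 4]{YT} involves a limit over perturbed distributions, and the removal of this perturbation was left open there. For continuous sources, \cite{YT} gives a conditional reduction to a R\'enyi approximation problem and carries it out for scalar Gaussian sources. Li and El Gamal \cite{LE} gave one-shot codes for log-concave sources that are optimal up to an additive constant.

The difficulty is that an exact code cannot neglect anything. Whatever an approximating code fails to generate must be generated by a second code. On a finite alphabet the second code can simply transmit $Y^n$. On an infinite alphabet its cost may be infinite, even if it is used with very small probability. In this paper we control this cost for broad classes of sources, and we show that in general it cannot be controlled.

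\subsection{Main Contributions}
\begin{itemize}
\item We write the single-letter region in a form that is defined for all standard Borel alphabets. With no assumption on the source, it is the intersection of the admissible regions of all finite quantizations (Theorem \ref{thm:quant}).
\item We determine the admissible region for every source with at least one countable alphabet, every source with a locally H\"older density, and every log-concave source in any dimension (Theorem \ref{thm:main}). The single-letter region is achievable as soon as some exact code of finite rate exists. No further moment or tail condition is needed. The results of \cite{YuD,YuG} concern special cases of these classes.
\item We disprove the single-letter formula for general sources (Theorem \ref{thm:counter}). It fails on countable alphabets when no finite-rate code exists. For irregular densities, it fails by an arbitrarily large amount even when such codes exist.
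\item Our achievability proof uses the finite-alphabet coding theorem of \cite{YT}, mixture decomposition as in \cite{KLE,YT}, and a dyadic decomposition in the spirit of \cite{LE}. The new step is a truncation whose loss is small enough to pay for the quantization. Our main counterexample combines two phenomena from communication complexity: the anti-concentration behind the gap-Hamming lower bound \cite{CR}, and the logarithmic gap between public and private randomness \cite{Newman}.
\end{itemize}

\subsection{Notations}
All alphabets are standard Borel spaces, and logarithms are natural. A source is a probability measure $\pi$ on $\cX\times\cY$, with marginals $\pi_X$ and $\pi_Y$. For a probability measure $P$ and a finite measure $\mu$, we write $D(P\|\mu)=\int\log\frac{dP}{d\mu}\,dP$, which is $+\infty$ unless $P\ll\mu$. The binary entropy function is $H_2$. For functions, $(f\otimes g)(x,y)=f(x)g(y)$. A \emph{quantization} is a pair of finite measurable partitions of $\cX$ and $\cY$. Square brackets, as in $[\pi]$ or $[P]$, denote the induced measure on the cells.

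\section{Problem Formulation}

A code of length $n$ has a random variable $K$ that is uniform on a finite set $\mathcal K$ and independent of $X^n\sim\pi_X^n$. It also has an encoder $P_{M|X^nK}$ with a countable message set, and a decoder $P_{Y^n|MK}$. The code is \emph{exact} if $(X^n,Y^n)\sim\pi^n$. As in \cite[Proposition 1]{YT}, the expected length of the message is measured by $H(M|K)$.

\begin{defn}
The admissible region $\Rex(\pi)$ is the closure of the set of $(R_0,R)\in[0,\infty)^2$ such that, for some $n$, there is an exact code with $\log|\mathcal K|\le nR_0$ and $H(M|K)\le nR$.
\end{defn}

A \emph{common variable} for $(X,Y)$ is a countably valued $V$ such that $X-V-Y$ is a Markov chain. The least entropy of such a variable is the common entropy of \cite{KLE}. We also need it for measures of mass less than one.

\begin{defn}
For a measure $\sigma$ on $\cX\times\cY$ of mass at most one, let
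\[
G(\sigma):=\inf\Big\{\sum_v p_v\log\frac1{p_v}\ :\ \sigma=\sum_v p_v\,P_v\otimes Q_v\Big\}.
\]
Here the sums are countable, $p_v\ge0$, $P_v$ and $Q_v$ are probability measures, and $\inf\emptyset=\infty$.
\end{defn}

Clearly $G$ is countably subadditive. In an exact code, $(M,K)$ is a common variable for $(X^n,Y^n)$, and hence for each letter. Conversely, a common variable gives an exact code with $n=1$ and $|\mathcal K|=1$. Therefore
\begin{equation}\label{eq:nonempty}
\Rex(\pi)\neq\emptyset\quad\Longleftrightarrow\quad G(\pi)<\infty .
\end{equation}

\section{Main Results for General Alphabets}

\subsection{Maximal Cross-Entropy}

The region in \cite{YT} involves a difference of entropies, which need not be defined on infinite alphabets. We use its dual form.

\begin{defn}
A \emph{minorant} of $\pi$ is a pair $(\mu,\nu)$ of nonzero finite measures on $\cX$ and $\cY$ with $\mu\otimes\nu\le\pi$. For probability measures $P$ on $\cX$ and $Q$ on $\cY$, let
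\begin{equation}\label{eq:Phi}
\Phi_\pi(P,Q):=\inf_{(\mu,\nu)}\big\{D(P\|\mu)+D(Q\|\nu)\big\},
\end{equation}
where the infimum is over all minorants.
\end{defn}

Let $\mathcal H(P,Q\|\pi)$ be the maximal cross-entropy of \cite{YT}, that is, the supremum of $\E\log\frac1{\pi(X,Y)}$ over all couplings of $P$ and $Q$. On finite alphabets,
\begin{equation}\label{eq:dual}
\Phi_\pi(P,Q)=\mathcal H(P,Q\|\pi)-H(P)-H(Q).
\end{equation}
Indeed, both sides are infinite if $\pi$ vanishes somewhere on $\mathrm{supp}(P)\times\mathrm{supp}(Q)$. Otherwise, the substitution $\mu=e^{-a}$, $\nu=e^{-b}$ turns \eqref{eq:Phi} into the dual of the linear program defining $\mathcal H$, minus the two entropies.

An \emph{auxiliary variable} for $\pi$ is a standard Borel random variable $W$ with $X-W-Y$ and $(X,Y)\sim\pi$. We write $P_w$ and $Q_w$ for the laws of $X$ and $Y$ given $W=w$, and put\footnote{The function $\Phi_\pi$ is an infimum of a Borel function over the sections of a Borel set. Hence it is universally measurable, and nearly optimal minorants can be chosen measurably in $w$ outside a null set \cite[Propositions 7.47 and 7.50]{BS}.}
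\[
\Gamma_\pi(W):=\E\,\Phi_\pi(P_W,Q_W).
\]
Since $\Phi_\pi(P,Q)\ge D(P\otimes Q\|\pi)$, we have $\Gamma_\pi(W)\ge I(W;XY)$. The single-letter region is
\[
\cR(\pi):=\mathrm{cl}\bigcup_W\big\{(R_0,R)\in[0,\infty)^2:\ R\ge I(W;X),\ \ R_0+R\ge\Gamma_\pi(W)\big\}.
\]
On finite alphabets, Carath\'eodory's theorem lets us take $W$ finite, so by \eqref{eq:dual} this is the inner bound of \cite{YT}. We use the following known result, whose two inclusions are \cite[Theorem 2]{YT} and \cite[Theorem 4]{YuD}.

\begin{prop}[Yu and Tan; Yu]\label{prop:finite}
If $\cX$ and $\cY$ are finite, then $\Rex(\pi)=\cR(\pi)$.
\end{prop}

\subsection{Characterization by Quantizations}

Our first result gives $\cR(\pi)$ an operational meaning for every source. It is proved in Appendix \ref{app:quant}.

\begin{thm}[Quantized Synthesis]\label{thm:quant}
For every source $\pi$,
\[
\Rex(\pi)\ \subseteq\ \cR(\pi)\ =\ \bigcap\Rex([\pi]),
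\]
where the intersection is over all quantizations.
\end{thm}

The inclusion is the Polish-space converse indicated in \cite{YuD}. The equality shows that the achievability of $\cR(\pi)$ is a question of continuity under quantization.

\subsection{Single-Letter Characterization}

The next theorem is our main positive result. Its proof is in Appendix \ref{app:main}.

\begin{thm}[Single-Letter Characterization]\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] At least one of $\cX$ and $\cY$ is countable.
\item[(b)] $\cX$ and $\cY$ are Borel subsets of Euclidean spaces. With respect to some product of $\sigma$-finite measures, $\pi$ has a density that is H\"older continuous on each compact subset of $\cX\times\cY$.
\item[(c)] $\cX$ and $\cY$ are Euclidean spaces, and $\pi$ has a log-concave Lebesgue density.
\end{enumerate}
Then
\[
\Rex(\pi)=\begin{cases}\cR(\pi),& G(\pi)<\infty,\\ \emptyset,& G(\pi)=\infty.\end{cases}
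\]
\end{thm}

\begin{rem}
The density in (b) may vanish, and the density in (c) may be discontinuous. In case (a), $G(\pi)$ is at most the entropy of the countable variable. In case (c), $G(\pi)$ is always finite. This follows from \cite{LE}, which shows that the coordinates of a log-concave vector are conditionally independent given some variable of finite entropy.
\end{rem}

The proof splits $\pi$ into a quantized source lying below it and a remainder. At the $k$-th level of quantization, the remainder costs about $k$ nats per unit of mass. It is therefore not enough that the mass lost in the approximation tends to zero; it must be $o(1/k)$. The loss occurs where the density is small. On the other hand, finiteness of $\Gamma_\pi(W)$ makes the logarithms of the minorants integrable, and this gives exactly the bound $o(1/k)$.

The exact common information $\lim_n G(\pi^n)/n$ is the infimum of $R_0+R$ over $\Rex(\pi)$. So we also obtain the following.

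\begin{cor}
Under (a), (b), or (c), the exact common information equals $\inf_W\Gamma_\pi(W)$ whenever it is finite.
\end{cor}

\begin{example}[Gaussian Channel with Arbitrary Input]
Let $Y=X+Z$, where $Z$ is Gaussian and independent of $X$, and $\E X^2<\infty$. With respect to the product of $\pi_X$ and Lebesgue measure, the density is $p_Z(y-x)$, so (b) holds. The integer parts of $X$ and $Y$ have finite entropy. On the unit square with index $(i,j)$, the log-density is Lipschitz with constant $O(1+|i-j|)$. Write the density there as the sum of the increments of its lower envelopes on dyadic squares. The levels beyond $k$ carry a fraction $O((1+|i-j|)2^{-k})$ of the mass, so this decomposition has entropy $O(\log(2+|i-j|))$. Hence $G(\pi)<\infty$ and $\Rex(\pi)=\cR(\pi)$.
\end{example}

\section{Failure of the Single-Letter Formula}

It is natural to expect that $\Rex(\pi)=\cR(\pi)$ for every source, or at least whenever $\Rex(\pi)$ is nonempty. Both statements are false, as we prove in Appendix \ref{app:counter}.

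\begin{thm}[Counterexamples]\label{thm:counter}
\leavevmode
\begin{enumerate}
\item[(a)] There is a source on countable alphabets with $(0,\log16)\in\cR(\pi)$ and $\Rex(\pi)=\emptyset$.
\item[(b)] For all $\eta>0$ and $C<\infty$, there is a source with a Lebesgue density on a Euclidean cube such that $G(\pi)<\infty$, $(0,\eta)\in\cR(\pi)$, and
\[
R_0+R\ge C\qquad\text{for all }(R_0,R)\in\Rex(\pi).
\]
\end{enumerate}
\end{thm}

The density in (b) is built from a constant plus a nonnegative perturbation concentrated near a diagonal. An auxiliary variable may split off the constant as a single product component, which makes $\Gamma_\pi(W)$ small. A common variable of finite entropy cannot do this, because it needs to spend the constant on generating the perturbation. We show that all of its components must avoid the diagonal, and this costs a fixed rate per letter.

\begin{rem}
Part (b) does not depend on our use of the dual form. The same auxiliary variable and the same bound apply to the right-hand side of \eqref{eq:dual} with differential entropies, because the density is bounded below.
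\end{rem}

\section{Concluding Remarks}

We have determined the admissible region for all sources with a countable alphabet, and for locally H\"older and log-concave sources. We have also shown that the single-letter formula fails in general, so some regularity hypothesis is unavoidable.

We do not have a formula for $\Rex(\pi)$ that covers the remaining sources. The density in Theorem \ref{thm:counter}(b) is unbounded, and we do not know whether continuity or boundedness would suffice in Theorem \ref{thm:main}. The auxiliary variables in both counterexamples have infinite entropy. We leave open whether the formula becomes valid for all sources if one requires $H(W)<\infty$.

\appendices

\section{Proof of Theorem \ref{thm:quant}}\label{app:quant}

A code for $\pi$ gives a code for $[\pi]$: the encoder samples its input inside the observed cell, and the decoder quantizes its output. Thus $\Rex(\pi)\subseteq\Rex([\pi])$. Quantization maps minorants to minorants and does not increase relative entropy, so
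\begin{equation}\label{eq:dp}
\cR(\pi)\subseteq\cR([\pi])=\Rex([\pi])
\end{equation}
by Proposition \ref{prop:finite}. It remains to show that a pair $(R_0,R)$ lying in every $\cR([\pi])$ lies in $\cR(\pi)$.

Identify $\cX$ and $\cY$ with Borel subsets of $\{0,1\}^{\mathbb N}$, and let $[\cdot]_k$ retain the first $k$ digits. An auxiliary variable for $[\pi]_k$, with nearly optimal minorants, gives a random quadruple $(P,Q,\mu,\nu)$ of measures on $\{0,1\}^k$. We scale the minorant so that $\nu$ has mass one; then $\mu$ has mass at most one. We regard all four as measures on $\{0,1\}^{\mathbb N}$ by appending zeros. The quadruple can be chosen so that, for all $j\le k$,
\begin{gather*}
\E\,[P]_j\otimes[Q]_j=[\pi]_j,\qquad [\mu]_j\otimes[\nu]_j\le[\pi]_j\quad\text{a.s.},\\
\E D([P]_j\|[\pi_X]_j)\le R+\tfrac1k,\qquad
\E\big[D([P]_j\|[\mu]_j)+D([Q]_j\|[\nu]_j)\big]\le R_0+R+\tfrac1k .
\end{gather*}
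Here the case $j<k$ follows from $j=k$ by data processing.

The quadruples lie in a compact metrizable space, so a subsequence converges in law. The maps $[\cdot]_j$ are continuous, and the displayed divergences are nonnegative and lower semicontinuous. Hence the limit satisfies all four relations for every $j$, without the terms $1/k$. Now let $j\to\infty$. Relative entropy is the increasing limit of its quantized versions, so the four relations hold without brackets. In particular, $\mu\ne0$ almost surely, and all the measures are carried by $\cX$ or $\cY$. The limiting quadruple is thus an auxiliary variable $W$ with $I(W;X)\le R$ and $\Gamma_\pi(W)\le R_0+R$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

By \eqref{eq:nonempty} and Theorem \ref{thm:quant}, we only need to prove $\cR(\pi)\subseteq\Rex(\pi)$ when $G(\pi)<\infty$. Fix an auxiliary variable $W$ and a measurable family of minorants $(\mu_w,\nu_w)$, and put
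\[
I:=I(W;X),\qquad\Gamma:=\E\big[D(P_W\|\mu_W)+D(Q_W\|\nu_W)\big].
\]
Since $\Rex(\pi)$ is closed, it suffices to show that it contains every $(R_0,R)\in[0,\infty)^2$ with $R\ge I$ and $R_0+R\ge\Gamma$. Fix such a pair.

\subsection{Two Lemmas}

\begin{lem}[Mixture Decomposition]\label{lem:mix}
Let $\pi=\theta\pi'+\sigma$, where $\pi'$ is a source, $0<\theta\le1$, $\sigma\ge0$, and $G(\sigma)<\infty$. If $(R_0',R')\in\Rex(\pi')$, then
\[
\big(R_0',\ R'+\theta\log\tfrac1\theta+G(\sigma)\big)\in\Rex(\pi).
\]
\end{lem}
\begin{IEEEproof}
Write $\sigma=\sum_vp_vP_v\otimes Q_v$. Let $V$ be the label of the mixture component, with $V=*$ for $\pi'$. For each $i$, the encoder draws $V_i$ from the law of $V$ given $X_i$, and it transmits $V^n$. It then replaces every $X_i$ with $V_i\ne*$ by a fresh sample of $\pi'_X$. The resulting sequence has law $(\pi'_X)^n$ and is independent of $V^n$, of $K$, and of the replaced letters. The terminals run a length-$n$ code for $\pi'$ on this sequence. The decoder keeps the outputs with $V_i=*$, and samples the others from $Q_{V_i}$. This code is exact for $\pi$, and its additional rate is at most $H(V)=\theta\log\frac1\theta+\sum_vp_v\log\frac1{p_v}$.
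\end{IEEEproof}

By Lemma \ref{lem:mix}, it is enough to find decompositions
\begin{equation}\label{eq:goal}
\pi=\theta_k\pi_k+\sigma_k,\qquad\theta_k\to1,\qquad G(\sigma_k)\to0,\qquad(R_0,R+o(1))\in\Rex(\pi_k).
\end{equation}

\begin{lem}[Truncation]\label{lem:trunc}
Let $\cE=\cE_1\cap\cE_2$ have probability $q\ge\frac12$, where the event $\cE_1$ depends only on $(W,X)$ and $\cE_2$ only on $(W,Y)$. Let $P'_w$ and $Q'_w$ be the laws of $X$ and $Y$ given $W=w$ and $\cE$. Then $X-W-Y$ is a Markov chain given $\cE$, and
\begin{align*}
q\,\E\big[D(P'_W\|\pi_X)\,\big|\,\cE\big]&\le I+H_2(q),\\
q\,\E\big[D(P'_W\|\mu_W)+D(Q'_W\|\nu_W)\,\big|\,\cE\big]&\le\Gamma+2H_2(q).
\end{align*}
The last line is unchanged if $\mu_w$ and $\nu_w$ are restricted to the $w$-sections of $\cE_1$ and $\cE_2$.
\end{lem}
\begin{IEEEproof}
Let $U_1,U_2$ be the indicators of $\cE_1,\cE_2$. Given $(W,U_1,U_2)$, the variables $X$ and $Y$ are independent, with laws $P_{X|WU_1}$ and $P_{Y|WU_2}$. For any reference measures $\gamma_w$,
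\[
\E D(P_{X|WU_1}\|\gamma_W)=\E D(P_W\|\gamma_W)+H(U_1|W),
\]
and $H(U_1|W)\le H_2(q)$. The same holds for $Y$. Both integrands in the lemma are nonnegative for all values of $(W,U_1,U_2)$, because $\mu_w\otimes\nu_w$ has mass at most one. So we may discard the complement of $\cE$. Finally, $P'_w$ and $Q'_w$ are carried by the sections.
\end{IEEEproof}

We will also use that the mutual information of $W$ and $X$ is at most $\E D(P_W\|\gamma)$ for every probability measure $\gamma$.

\subsection{Restriction to a Rectangle}

Let $\theta_k:=\pi(A_k\times B_k)\to1$, and let $\pi_k$ be $\pi$ conditioned on $A_k\times B_k$. Apply Lemma \ref{lem:trunc} to the event $\{X\in A_k\}\cap\{Y\in B_k\}$. The restricted minorants are minorants of $\pi_k$. Hence $(R_0,R+o(1))\in\cR(\pi_k)$.

Take a decomposition $\pi=\sum_vp_vP_v\otimes Q_v$ of finite entropy, and restrict each term to $A_k^{\mathsf c}\times\cY$ and to $A_k\times B_k^{\mathsf c}$. This decomposes $\sigma_k:=\pi-\theta_k\pi_k$ into product measures. The two masses coming from $v$ are at most $p_v$ and tend to zero. Since $t\log\frac1t\le p_v(1+\log\frac1{p_v})$ for $t\le p_v$, dominated convergence gives $G(\sigma_k)\to0$.

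By \eqref{eq:goal}, it therefore suffices to prove $\cR(\pi_k)\subseteq\Rex(\pi_k)$ for each $k$. We choose the rectangles as follows.
\begin{itemize}
\item In case (a), we take a finite subset of the countable alphabet and all of the other alphabet.
\item In case (b), we take compact sets of finite reference measure.
\item In case (c), we take bounded boxes.
\end{itemize}
From now on, $\pi$ denotes one of these conditioned sources, and $W,I,\Gamma,R_0,R$ refer to it. It has a bounded density $r$ with respect to a product $\alpha\otimes\beta$ of probability measures. In case (a) with $\cY$ finite, we take $\alpha=\pi_X$ and $\beta$ uniform, so that $r(x,y)=|\cY|\pi(y|x)$. The case of finite $\cX$ is symmetric.

\subsection{Step Measures}

In each case we will use nested quantizations $[\cdot]_k$ with at most $C^k$ product cells, for some constant $C$. A \emph{step measure} of level $k$ is a measure whose density is constant on these cells. If $\pi'$ is a step source of level $k$, then
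\begin{equation}\label{eq:lift}
\cR([\pi']_k)\subseteq\Rex(\pi').
\end{equation}
Indeed, the encoder quantizes its input and uses Proposition \ref{prop:finite}, and the decoder spreads each output over its cell according to $\beta$.

Let $\upi_k$ be the step measure whose density on each cell is the infimum of $r$ there. These measures increase with $k$. If $s_k\le\upi_k$ are step measures of level $k$ and mass $1-O(2^{-k})$, then
\begin{equation}\label{eq:dyadic}
G(\pi-s_k)\to0.
\end{equation}
To see this, write $\pi-s_k=(\upi_k-s_k)+\sum_{j\ge k}(\upi_{j+1}-\upi_j)$. A step measure of level $j$ and mass $\delta$ is a sum of at most $C^j$ product measures, so its common entropy is at most $\delta\log(C^j/\delta)$. Hence $G(\pi-s_k)=O(\sum_{j\ge k}j2^{-j})$.

\subsection{Cases (a) and (b)}

In case (b), use dyadic cubes of side $2^{-ck}$. In case (a) with $\cY$ finite, split $\cY$ into points, and split $\cX$ according to the dyadic cube of side $2^{-ck}$ that contains the vector $(\pi(y|x))_{y\in\cY}$. If the integer $c$ is large enough, then $r$ varies by at most $8^{-k}$ on every cell of level $k\ge1$. Write $\upi_k=\theta_k\pi_k$, where $\pi_k$ is a source and $\theta_k\ge1-8^{-k}$. By \eqref{eq:goal}--\eqref{eq:dyadic}, it remains to show that
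\begin{equation}\label{eq:need}
(R_0,R+o(1))\in\cR([\pi_k]_k).
\end{equation}

Let $a_w$ and $b_w$ be the densities of $\mu_w$ and $\nu_w$ with respect to $\alpha$ and $\beta$, so that $a_w\otimes b_w\le r$ almost everywhere. Multiplying $\mu_w$ and dividing $\nu_w$ by the same constant, we may assume $\|a_w\|_\infty=1$. Then $b_w\le\|r\|_\infty$. In the identity
\[
\Gamma=\E\big[D(P_W\|\alpha)+D(Q_W\|\beta)\big]+\E\log\frac1{a_W(X)}+\E\log\frac1{b_W(Y)},
\]
all three integrands are bounded below. Hence the two logarithms are integrable, and the event
\[
\cE:=\{a_W(X)\ge2^{-k}\}\cap\{b_W(Y)\ge2^{-k}\}
\]
has probability $q=1-o(1/k)$. Apply Lemma \ref{lem:trunc} to $\cE$. Let $\mu'_w,\nu'_w$ be the restricted minorants, and let $\pi'$ be the law of $(X,Y)$ given $\cE$.

Put $\kappa:=1-2^{-k}$. If $\mu'_w\otimes\nu'_w$ gives positive mass to a cell, then $\sup r\ge4^{-k}$ on that cell, and so
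\[
\inf r\ge\sup r-8^{-k}\ge\kappa\sup r
\]
there. The measure $\pi'$ is carried by such cells as well. Since $\mu'_w\otimes\nu'_w\le\pi$ and $q\pi'\le\pi$, we get
\[
\kappa\,[\mu'_w]_k\otimes[\nu'_w]_k\le[\upi_k]_k\le[\pi_k]_k,\qquad
\chi:=[\upi_k]_k-\kappa q\,[\pi']_k\ge0 .
\]
The mass of $\chi$ is at most $1-\kappa q=o(1/k)$, and there are at most $C^k$ cells. Consequently
\[
\varepsilon_k:=\sum_{i,j}\chi(i,j)\log\frac1{\chi(i,j)}\to0 .
\]

We now define an auxiliary variable $\widetilde W$ for the finite source $[\pi_k]_k=(\kappa q[\pi']_k+\chi)/\theta_k$.
\begin{itemize}
\item With probability $\kappa q/\theta_k$, it is a sample $w$ of $W$ given $\cE$. Its components are then $[P'_w]_k$ and $[Q'_w]_k$, and we use the minorant $(\kappa[\mu'_w]_k,[\nu'_w]_k)$.
\item With probability $\chi(i,j)/\theta_k$, it names the cell $(i,j)$. Its components are then the point masses $\delta_i$ and $\delta_j$, and we use the minorant $(\chi(i,j)\delta_i,\delta_j)$.
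\end{itemize}
For the mutual information we use the reference measure $[\pi_X]_k$, which gives $i$ a mass of at least $\chi(i,j)$. Lemma \ref{lem:trunc} and data processing yield
\begin{align*}
\theta_k\,I(\widetilde W;\widetilde X)&\le I+H_2(q)+\varepsilon_k,\\
\theta_k\,\Gamma_{[\pi_k]_k}(\widetilde W)&\le\Gamma+2H_2(q)+\log\tfrac1\kappa+\varepsilon_k,
\end{align*}
where $\widetilde X$ is the input of the finite source. This proves \eqref{eq:need}.

\subsection{Case (c)}

Now $r$ is log-concave and supported in a box in $\mathbb R^d$. Subdivide the box dyadically. After a translation, there is $c>0$ such that $r\ge c$ on the ball of radius $c$ around the origin. Choose $\lambda=1-O(2^{-k})$ so that the cells of level $k$ have diameter at most $(1-\lambda)c$. For $z,z'$ in the same cell, $z=\lambda(z'/\lambda)+(1-\lambda)z''$ with $|z''|\le c$. By log-concavity,
\[
r(z)\ge r(z'/\lambda)^\lambda c^{1-\lambda}\ge r(z'/\lambda)\,(c/\|r\|_\infty)^{1-\lambda}.
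\]
The pair $(\lambda X,\lambda Y)$ has density $\lambda^{-d}r(\cdot/\lambda)$. Let $\pi_k$ be the step source obtained by averaging this density over each cell. Then
\[
\theta_k\pi_k\le\upi_k,\qquad\theta_k:=\lambda^d(c/\|r\|_\infty)^{1-\lambda}=1-O(2^{-k}).
\]
Thus \eqref{eq:dyadic} applies to $s_k=\theta_k\pi_k$. Moreover, $[\pi_k]_k$ is a quantization of $\pi$, so $(R_0,R)\in\Rex(\pi_k)$ by \eqref{eq:dp} and \eqref{eq:lift}. This gives \eqref{eq:goal} and completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:counter}}\label{app:counter}

In this appendix, densities and means of functions refer to the uniform measure. For a probability density $f$, let $\Delta(f):=\E[f\log f]$ be its relative entropy from the uniform measure.

\subsection{Two Facts on the Hamming Cube}

For $x,y\in\{\pm1\}^N$, define
\begin{equation}\label{eq:tau}
\tau_N(x,y):=1-\frac{\langle x,y\rangle}N=\frac1{2N}\sum_{i=1}^N\sum_{s=\pm1}(1+sx_i)(1-sy_i).
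\end{equation}
This is a mixture of $2N$ product densities. Much shorter sums of products cannot capture any of its mass.

\begin{lem}\label{lem:ham}
Let $c\ge0$, and let $F\le c+\tau_N$ be a sum of at most $k$ functions $f\otimes g$ with $f,g\ge0$. Then
\[
\E F\le c+(c+2)\gamma,\qquad\gamma:=\frac{2k}N+\sqrt{\frac{2k\log(N+1)}N}.
\]
\end{lem}
\begin{IEEEproof}
Since $\tau_N\le2$, we may rescale each term so that $f,g\le\sqrt{c+2}$. Round all factors down to multiples of $\sqrt{c+2}/N$. This lowers $F$ by at most $2k(c+2)/N$. The rounded sum is constant on products of cells of two partitions, each with at most $(N+1)^k$ cells.

By Marton's transportation inequality \cite{Marton}, two subsets of the cube with measures $a$ and $a'$ contain points at Hamming distance at most $\sqrt{(N/2)\log(1/a)}+\sqrt{(N/2)\log(1/a')}$. As $\tau_N$ is $2/N$ times the Hamming distance, the rounded sum is at most
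\[
c+\sqrt{(2/N)\log(1/a)}+\sqrt{(2/N)\log(1/a')}
\]
on the product of two such cells. By Jensen's inequality, its mean is at most $c+2\sqrt{2k\log(N+1)/N}$.
\end{IEEEproof}

The second fact is a variance form of the anti-concentration of inner products studied in \cite{CR}. Its proof conditions the two vectors in opposite orders, as in \cite{YuD}.

\begin{lem}\label{lem:var}
Let $X,Y\in\{\pm1\}^d$ be independent with densities $f,g$. Then
\[
|\E\langle X,Y\rangle|\le\Delta(f)+\Delta(g),\qquad\mathrm{Var}\langle X,Y\rangle\ge d-2\Delta(f)-2\Delta(g).
\]
\end{lem}
\begin{IEEEproof}
Let $a_i:=\E[X_i|X^{i-1}]$ and $b_i:=\E[Y_i|Y_{i+1}^d]$. The chain rule and Pinsker's inequality give $\sum_i\E a_i^2\le2\Delta(f)$ and $\sum_i\E b_i^2\le2\Delta(g)$. The first claim follows from $|\E X_i\,\E Y_i|\le\frac12(\E a_i^2+\E b_i^2)$.

The variables $Z_i:=(X_i-a_i)(Y_i-b_i)$ are centered and orthogonal. Also
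\[
\E[Z_iX_jY_j]=\E[(X_i-a_i)X_j]\;\E[(Y_i-b_i)Y_j].
\]
The first factor vanishes for $j<i$, and the second for $j>i$. For $j=i$ the product is $(1-\E a_i^2)(1-\E b_i^2)=\E Z_i^2$. Hence $\sum_iZ_i$ is the orthogonal projection of $\langle X,Y\rangle$ onto the span of the $Z_i$, and
\[
\mathrm{Var}\langle X,Y\rangle\ge\sum_i\E Z_i^2\ge d-\sum_i\E a_i^2-\sum_i\E b_i^2 .
\]
\end{IEEEproof}

\subsection{Proof of Part (a)}

With probability $2^{-j}$, $j\ge1$, let $X=(j,x)$ and $Y=(j,y)$, where $(x,y)$ has density $(1+\tau_{N_j})/2$. Let $W$ reveal $j$ and the product component, which is either the constant or one of the terms of \eqref{eq:tau}. As a minorant, use $2^{-j-1}$ times the uniform measure on block $j$. Then
\[
\Gamma_\pi(W)\le\sum_j2^{-j}\big((j+1)\log2+\tfrac12\log4\big)=\log16 .
\]

Now let $V$ be a common variable, and condition on block $j$. At most $\sqrt{N_j}$ values of $V$ have probability at least $1/\sqrt{N_j}$. By Lemma \ref{lem:ham} with $c=1$, their total probability is at most $\frac12+o(1)$ as $N_j\to\infty$. So the entropy of $V$ given block $j$ is at least $\frac15\log N_j$ if $N_j$ is large. Taking all $N_j$ large and $\log N_j\ge2^j$ gives $H(V)=\infty$. By \eqref{eq:nonempty}, $\Rex(\pi)=\emptyset$.

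\subsection{A Finite Building Block}

A \emph{decomposition} of a function is a representation $\sum_vp_vf_v\otimes g_v$ with $p_v\ge0$ and probability densities $f_v,g_v$. Its \emph{cost} is $\sum_vp_v(\Delta(f_v)+\Delta(g_v))$.

\begin{lem}\label{lem:block}
For every $\epsilon\in(0,1)$ there are $m_0<\infty$ and arbitrarily large numbers $L$ with the following property. There are a finite set $\Omega$ and a function $u:\Omega^2\to[1,\infty)$ of mean $m\le m_0$ such that:
\begin{enumerate}
\item the source with density $u/m$ has a common variable $V$ with $mH(V)\le L$;
\item the function $u-1$ has a finite decomposition of cost at most $L$;
\item every common variable $V$ of this source with $\max_vP_V(v)\ge\epsilon/m$ satisfies $mH(V)\ge L/\epsilon$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Put $b:=\sqrt6/\epsilon$. We fix a large constant $A$ below and then let $d\to\infty$. All error terms refer to this limit and are uniform in $V$. For $x,y\in\{\pm1\}^d$ and $\rho:=b/\sqrt d$, define
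\[
q(x,y):=\prod_{i=1}^d(1+\rho x_iy_i),\qquad t:=\frac{\langle x,y\rangle}{\sqrt d},\qquad\Lambda:=(t-b)^2 .
\]
Thus $q$ is the density of $d$ copies of a DSBS. Under $q$, the variable $t$ has mean $b$ and variance $1-\rho^2$, so $\E[\Lambda q]\le1$.

Let $B:=\{Aq<1\}$, and let $|B|$ be its uniform measure. We have
\[
|B|\le A^{-2}\,\E q^{-2},\qquad\E q^{-2}=\Big(\frac{1+\rho^2}{(1-\rho^2)^2}\Big)^d\to e^{3b^2},\qquad\E\Lambda^2\le3+6b^2+b^4 .
\]
By the Cauchy--Schwarz inequality, we can therefore fix $A$ so that, for all large $d$,
\[
|B|\le\delta:=\frac1{4(A+2)},\qquad\E[\Lambda1_B]\le1 .
\]
Set $\ell:=\delta d$, $N:=\lceil e^{2\ell}\rceil$, and $L:=4\ell$. On $\Omega:=\{\pm1\}^d\times\{\pm1\}^N$, define
\[
u_0:=Aq+1_B\ge1,\qquad u\big((x,x'),(y,y')\big):=u_0(x,y)+\tau_N(x',y').
\]
Then $A+1\le m\le A+2=:m_0$ and $\E[\Lambda u_0]\le A+1$.

\emph{Property 1.} Decompose $q$ coordinate by coordinate, using
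\[
1+\rho x_iy_i=(1-\rho)+\frac\rho2\sum_{s=\pm1}(1+sx_i)(1+sy_i).
\]
This has entropy $d(H_2(\rho)+\rho\log2)=o(d)$ and cost $d\rho\log4=o(d)$. Decompose $1_B$ into points, and $\tau_N$ by \eqref{eq:tau}. For the resulting common variable,
\[
mH(V)\le m\log3+o(d)+|B|\,d\log4+\log(2N)\le(2+\log4)\ell+o(d)\le L .
\]

\emph{Property 2.} The decomposition of $u_0$ just described has cost at most $\ell\log4+o(d)$. Put $k:=\lceil\sqrt d\rceil$. For a $k$-element set $J\subseteq\{1,\dots,N\}$, let $z_J:=\frac1k\sum_{i\in J}x_i'y_i'$. Then $u-1$ is the average over $J$ of
\[
u_0-z_J=(1-|z_J|)\,u_0+|z_J|\,(u_0-\operatorname{sgn}z_J),
\]
and both terms are nonnegative. Split according to the values of $x'$ and $y'$ on $J$. This makes $z_J$ constant and costs $k\log4$ per unit of mass. For the first term, use the decomposition of $u_0$. For the second, decompose into points $(x,y)$, which costs $d\log4$ per unit of mass. Since $\E|z_J|\le k^{-1/2}$, the total cost is at most
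\[
\ell\log4+o(d)+(A+2)\big(k+dk^{-1/2}\big)\log4=\ell\log4+o(d)\le L .
\]

\emph{Property 3.} A common variable gives a decomposition of $u$ with weights $p_v=mP_V(v)$. Let $f_v(x)$ and $g_v(y)$ be the densities of $x$ and $y$ given $V=v$. Let $\E_v$ denote expectation under $f_v\otimes g_v$. The set $\mathcal V:=\{v:p_v\ge e^{-\ell}\}$ has at most $m\sqrt N$ elements. For large $d$, it contains a value $v_0$ with $p_{v_0}\ge\epsilon$.

For each fixed $(x,y)$, apply Lemma \ref{lem:ham} in the variables $(x',y')$, with $c=u_0(x,y)$. This gives
\[
\sum_{v\in\mathcal V}p_vf_v\otimes g_v\le u_0+(u_0+2)\gamma,\qquad\gamma=o(1).
\]
Multiplying by $\Lambda$ and averaging, we obtain
\begin{equation}\label{eq:upper}
\sum_{v\in\mathcal V}p_v\,\E_v\Lambda\le A+1+o(1).
\end{equation}

Both marginals of $u$ are bounded by $A+2$. Hence $p_vf_v$ and $p_vg_v$ are at most $A+2$, and so $\Delta(f_v)$ and $\Delta(g_v)$ are at most $\log((A+2)/p_v)$. By Lemma \ref{lem:var}, the variance of $t$ under $\E_v$ is at least $1-4\delta-o(1)$ for every $v\in\mathcal V$. The same lemma gives $\E_{v_0}t=o(1)$. Since $\E_v\Lambda$ is this variance plus $(\E_vt-b)^2$, and $4\delta m\le1$,
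\begin{equation}\label{eq:lower}
\sum_{v\in\mathcal V}p_v\,\E_v\Lambda\ge\sum_{v\in\mathcal V}p_v-1+\epsilon b^2-o(1).
\end{equation}
The total weight is $m\ge A+1$. Comparing \eqref{eq:upper} and \eqref{eq:lower}, we find for large $d$ that
\[
\sum_{v\notin\mathcal V}p_v\ge\epsilon b^2-2\ge\frac4\epsilon .
\]
Each $v\notin\mathcal V$ has $P_V(v)<e^{-\ell}$. Thus $mH(V)\ge4\ell/\epsilon=L/\epsilon$.
\end{IEEEproof}

\subsection{Proof of Part (b)}

Fix $\eta_0\in(0,1)$. For $j\ge1$, take $(u_j,m_j,L_j)$ from Lemma \ref{lem:block} with $\epsilon=2^{-j}$. Since $L_j$ can be taken arbitrarily large with $m_j$ bounded, we can choose it together with positive integers $n_1<n_2<\cdots$ so that
\begin{equation}\label{eq:scales}
\eta_02^{-j-1}<2^{-n_j}L_j\le\eta_02^{-j},\qquad2n_jm_j\le L_j .
\end{equation}
We regard $u_j$ as a step function on $[0,1)^2$.

A \emph{square of order $n$} is a set $J\times J'$, where $J$ and $J'$ are distinct intervals of length $2^{-n}$ that are the two halves of a dyadic interval. There are $2^n$ such squares. The squares of all orders partition $[0,1)^2$ minus the diagonal. Let $X=(S,\xi)$ and $Y=(T,\zeta)$ take values in $[0,1)^2$, with joint density $r/Z$. Here
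\[
r:=\begin{cases}u_j(\xi,\zeta),&(S,T)\text{ lies in a square of order }n_j,\\1,&\text{otherwise},\end{cases}
\]
and $Z:=1+\sum_j2^{-n_j}(m_j-1)\le1+\eta_0$. Both $S$ and $T$ are uniform. Let $\Sigma$ be the square containing $(S,T)$. Given $\Sigma$, the variables $S$, $T$, and $(\xi,\zeta)$ are independent. If $\Sigma$ has order $n_j$, then $(\xi,\zeta)$ has density $u_j/m_j$.

\emph{The common entropy is finite.} Each square of order $n$ has probability at least $4^{-n}/Z$. The order of $\Sigma$ has finite mean by \eqref{eq:scales}, so $H(\Sigma)<\infty$. Adjoin to $\Sigma$ the variable from Property 1 when the order is $n_j$. This gives a common variable of entropy at most $H(\Sigma)+\sum_j2^{-n_j}L_j<\infty$.

\emph{The single-letter rate is small.} Decompose $r$ into the constant $1$ and, on each square of order $n_j$, the terms given by Property 2. Let $W$ name the term. Since $r\ge1$, Lebesgue measure divided by $Z$ is a minorant. Restriction to a square of order $n_j$ adds a cost of $n_j\log4$ per unit of mass. By \eqref{eq:scales},
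\[
\Gamma_\pi(W)\le\log Z+\sum_j2^{-n_j}\big(m_jn_j\log4+L_j\big)\le3\eta_0 .
\]
Hence $(0,3\eta_0)\in\cR(\pi)$.

\emph{Components of a common variable avoid the diagonal.} Let $V$ be a common variable with $H(V)<\infty$, and let $P_V(v)>0$. We claim that the laws of $S$ and $T$ given $V=v$ are mutually singular.

Suppose not, and let $\phi$ and $\psi$ be their densities. For some $c>0$, the set $\{\min(\phi,\psi)>c\}$ has measure greater than $2c$. By Lebesgue's differentiation theorem, for all large $n$ there are at least $c2^n$ squares $J\times J'$ of order $n$ such that the averages of $\phi$ over $J$ and of $\psi$ over $J'$ both exceed $c$. A square of order $n_j$ has probability $4^{-n_j}m_j/Z$. So for such a square, and for large $j$,
\[
\mathbb P(V=v\,|\,\Sigma=J\times J')\ge\frac{P_V(v)c^2}{m_j}\ge\frac{2^{-j}}{m_j}.
\]
Conditioning on a product set preserves the chain $\xi-V-\zeta$. Property 3 therefore gives $H(V|\Sigma=J\times J')\ge2^jL_j/m_j$. Summing over these squares and over all large $j$, and using \eqref{eq:scales},
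\[
H(V)\ge H(V|\Sigma)\ge\sum_{j\text{ large}}c2^{n_j}\cdot\frac{4^{-n_j}m_j}Z\cdot\frac{2^jL_j}{m_j}\ge\sum_{j\text{ large}}\frac{c\eta_0}{2Z}=\infty .
\]
This contradiction proves the claim.

Two mutually singular laws on $[0,1)$ are carried by complementary sets, of measures $a$ and $1-a$ say. Their relative entropies from the uniform measure add up to at least $\log\frac1{a(1-a)}\ge\log4$. Hence
\begin{equation}\label{eq:log4}
I(V;S)+I(V;T)\ge\log4 .
\end{equation}

\emph{The operational rate is large.} In an exact code with rates $(R_0,R)$, the variable $V=(M,K)$ has entropy at most $n(R_0+R)$ and is a common variable for each letter. The letters are independent, so \eqref{eq:log4} gives
\[
2n(R_0+R)\ge I(V;S^n)+I(V;T^n)\ge\sum_{i=1}^n\big(I(V;S_i)+I(V;T_i)\big)\ge n\log4 .
\]
Thus $R_0+R\ge\log2$ on $\Rex(\pi)$.

Finally, consider the product source $\pi^k$. It has finite common entropy, and product auxiliary variables show that $(0,3k\eta_0)\in\cR(\pi^k)$. A code of length $n$ for $\pi^k$ is a code of length $nk$ for $\pi$, so $R_0+R\ge k\log2$ on $\Rex(\pi^k)$. Choosing $k\ge C/\log2$ and then $\eta_0\le\eta/(3k)$ completes the proof. \hfill$\blacksquare$

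\begin{thebibliography}{99}
\bibitem{BSST} C.~H. Bennett, P.~W. Shor, J.~A. Smolin, and A.~V. Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~10, 2002.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{BDHSW} C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{KLE} G.~R. Kumar, C.~T. Li, and A.~El~Gamal, ``Exact common information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.
\bibitem{YTci} L.~Yu and V.~Y.~F. Tan, ``On exact and $\infty$-R\'enyi common informations,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~6, 2020.
\bibitem{YT} L.~Yu and V.~Y.~F. Tan, ``Exact channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~5, 2020; arXiv:1810.13246.
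\bibitem{YuG} L.~Yu, ``Exact common information and exact channel synthesis for correlated Gaussian sources,'' arXiv:2608.26012, 2026.
\bibitem{YuD} L.~Yu, ``Exact common information and exact channel synthesis for correlated discrete sources,'' arXiv:2609.24120, 2026.
\bibitem{LE} C.~T. Li and A.~El~Gamal, ``Distributed simulation of continuous random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017.
\bibitem{CR} A.~Chakrabarti and O.~Regev, ``An optimal lower bound on the communication complexity of gap-Hamming-distance,'' \emph{SIAM J. Comput.}, vol.~41, no.~5, 2012.
\bibitem{Newman} I.~Newman, ``Private vs.\ common random bits in communication complexity,'' \emph{Inf. Process. Lett.}, vol.~39, no.~2, 1991.
\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve, \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.
\bibitem{Marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, 1986.
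\end{thebibliography}
\end{document}
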